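\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pj}{\mathbf P}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\dl}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
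\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\ind}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ \textbf{#1}}

\begin{document}

\title[A short proof of the statistical limits of ILW]
{A short proof of the deep-water and shallow-water limits of Gibbs
equilibria for the intermediate long wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li, Oh, and Zheng constructed Gibbs measures and Gibbsian weak solutions
for the intermediate long wave equation on the circle and for its defocusing
generalizations. They showed that these converge to their Benjamin-Ono and
Korteweg-de Vries counterparts in the deep-water and shallow-water limits.
We give a short, self-contained proof of these results. The depth and the
frequency truncation are absorbed into one compact family of Gaussian
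fields, on which the Gibbs density is continuous. An elementary moment
bound covers the defocusing and quadratic nonlinearities together, with no
variational formula. One compactness statement, proved one Fourier mode at a
time, gives both existence and convergence of the dynamics. We also correct
one clause of the original statement, on equivalence of the measures in the
quadratic case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SEC:1}

\subsection{Intermediate long wave equation}

This paper concerns the intermediate long wave equation (ILW) on
$\T=\R/(2\pi\Z)$:
\begin{equation}\label{ILW}
\dt u-\mathcal G_\dl\dx^2u=\dx(u^2),
\qquad
\ft{\mathcal G_\dl f}(n)=-i\Big(\coth(\dl n)-\frac1{\dl n}\Big)\ft f(n),
\end{equation}
a model for internal waves in a stratified fluid of depth $\dl>0$.
Solutions are always real-valued with mean zero. The equation approaches the
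Benjamin-Ono equation (BO) as $\dl\to\infty$ and, after rescaling, the
Korteweg-de Vries equation (KdV) as $\dl\to0$. For individual solutions,
these limits are justified in \cite{ABFS,Li,CLOP,GL,CLOZ}. Li, Oh, and Zheng
\cite{LOZ} established them at Gibbs equilibrium. Our purpose is to prove
their four main theorems in a simpler way.

\subsection{Deep-water and shallow-water limits of the generalized ILW}

Throughout the paper, either $k=2$ or $k\ge3$ is odd (the defocusing case).
All the equations of interest take the form
\begin{equation}\label{gen}
\dt u=\dx\big(\ld(D)u+u^k\big),
\end{equation}
where $\ld$ is a positive even Fourier multiplier on
$\Z^*=\Z\setminus\{0\}$.

\step{Deep-water regime.} The generalized ILW and the generalized BO
correspond to
\[
K_\dl(n)=n\coth(\dl n)-\dl^{-1}\quad(0<\dl<\infty)
\qquad\text{and}\qquad K_\infty(n)=|n|.
\]

\step{Shallow-water regime.} The scaled equation, satisfied by
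$(3/\dl)^{1/(k-1)}u(3t/\dl,x)$, and the generalized KdV correspond to
\[
L_\dl(n)=3\dl^{-1}K_\dl(n)\quad(0<\dl<\infty)
\qquad\text{and}\qquad L_0(n)=n^2 .
\]

\subsection{Construction and convergence of Gibbs measures}

Gibbs measures for dispersive equations go back to Lebowitz, Rose, and
Speer \cite{LRS} and Bourgain \cite{Bo}, who treated KdV among other models.
For BO, the measure lives on distributions and needs a cutoff on the
Wick-ordered mass. It was constructed by Tzvetkov \cite{Tz}, and again by Oh,
Seong, and Tolomeo \cite{OST} with the variational method of Barashkov and
Gubinelli \cite{BG}. Measures attached to higher conservation laws of ILW are
studied in \cite{CLO}.

We define all the measures at once. Let $g_n$, $n\in\N$, be independent
standard complex Gaussians with $\E|g_n|^2=1$, and let
$g_{-n}=\overline{g_n}$. For an even sequence $a:\Z^*\to[0,\infty)$ with
$a(n)\les|n|^{-1/2}$, put
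\[
X_a=\sum_{n\in\Z^*}a(n)g_ne^{inx},
\qquad \mu_a=\operatorname{Law}(X_a),
\qquad \s_{a,N}=\sum_{0<|n|\le N}a(n)^2 .
\]
Let $\Pj_N$ be the projection onto the frequencies $|n|\le N$, and let
$H_j(x;\s)$ be the Hermite polynomial with variance $\s$. The Wick powers are
\begin{equation}\label{Wick}
\W_{a,N}(u^j)=H_j(\Pj_Nu;\s_{a,N}),
\qquad
\W_{a,\infty}(u^j)=\lim_{N\to\infty}\W_{a,N}(u^j)\quad\text{in }H^{-1}(\T).
\end{equation}
The limit exists $\mu_a$-almost surely (Lemma \ref{LEM:W}), and we give it
the value $0$ elsewhere. If $k$ is odd, let $\chi\equiv1$. If $k=2$, fix any
$\kappa>0$ and a continuous $\chi:\R\to[0,1]$ which equals $1$ on
$[-\kappa,\kappa]$ and vanishes outside $(-2\kappa,2\kappa)$. For
$N\in\N\cup\{\infty\}$, set
\begin{gather*}
M_{a,N}(u)=\int_\T\W_{a,N}(u^2)\,dx,
\qquad
R_{a,N}(u)=\frac1{k+1}\int_\T\W_{a,N}(u^{k+1})\,dx,\\
G_{a,N}=\chi(M_{a,N})e^{-R_{a,N}},
\qquad Z_{a,N}=\int G_{a,N}\,d\mu_a,
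\qquad \rho_{a,N}=Z_{a,N}^{-1}G_{a,N}\,\mu_a .
\end{gather*}
The index $N=\infty$ is dropped. The Gibbs measure of \eqref{gen} is
$\rho_a$ with $a=(2\pi\ld)^{-1/2}$. Accordingly, let
\[
a_\dl=(2\pi K_\dl)^{-1/2}\quad(0<\dl\le\infty),
\qquad
\wt a_\dl=(2\pi L_\dl)^{-1/2}\quad(0\le\dl<\infty).
\]
We write $\mu_\dl,G_{\dl,N},\rho_\dl,\dots$ for the objects built from
$a_\dl$, and $\wt\mu_\dl,\wt G_{\dl,N},\wt\rho_\dl,\dots$ for those built from
$\wt a_\dl$. These are the measures of \cite{LOZ}, with
$\rho_{\rm BO}=\rho_\infty$ and $\rho_{\rm KdV}=\wt\rho_0$. The first two
theorems correspond to \cite[Theorems 1.3 and 1.5]{LOZ}.

\begin{theorem}[deep-water regime]\label{THM:1}
\textup{(i)} Let $0<\dl\le\infty$ and $1\le p<\infty$. Then $\rho_{\dl,N}$
and $\rho_\dl$ are well-defined probability measures, and $\rho_\dl$ is
equivalent to $\chi(M_\dl)\mu_\dl$. As $N\to\infty$,
\[
\|G_{\dl,N}-G_\dl\|_{L^p(\mu_\dl)}+\|\rho_{\dl,N}-\rho_\dl\|_\TV
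\longrightarrow0,
\]
uniformly in $\dl\in[\dl_0,\infty]$ for each $\dl_0>0$.

\smallskip\noindent
\textup{(ii)} As $\dl\to\infty$, $\rho_\dl\to\rho_{\rm BO}$ in total
variation. For $0<\dl<\infty$, there is $c_\dl>0$ such that $\rho_\dl$ is
equivalent to $\chi(M_\infty-c_\dl)\mu_\infty$. In particular, $\rho_\dl$ and
$\rho_{\rm BO}$ are equivalent when $k$ is odd.
\end{theorem}

\begin{theorem}[shallow-water regime]\label{THM:2}
\textup{(i)} Let $0\le\dl<\infty$ and $1\le p<\infty$. Then
$\wt\rho_{\dl,N}$ and $\wt\rho_\dl$ are well-defined probability measures,
and $\wt\rho_\dl$ is equivalent to $\chi(\wt M_\dl)\wt\mu_\dl$. As
$N\to\infty$,
\[
\|\wt G_{\dl,N}-\wt G_\dl\|_{L^p(\wt\mu_\dl)}
+\|\wt\rho_{\dl,N}-\wt\rho_\dl\|_\TV\longrightarrow0,
\]
uniformly in $\dl\in[0,\dl_0]$ for each $\dl_0>0$.

\smallskip\noindent
\textup{(ii)} As $\dl\to0$, $\wt\rho_\dl\to\rho_{\rm KdV}$ weakly on
$H^s(\T)$ for every $s<0$. For $0<\dl<\infty$, the measures $\wt\rho_\dl$ and
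$\rho_{\rm KdV}$ are mutually singular.
\end{theorem}

\begin{remark}\label{REM:false}
Theorem 1.3 in \cite{LOZ} also asserts that $\rho_\dl$ and $\rho_{\rm BO}$
are equivalent when $k=2$. This is the only clause that we do not reproduce,
and it is false as stated. The Wick ordering depends on $\dl$, which shifts
the compactly supported cutoff by $c_\dl>0$. We disprove the clause in
Subsection \ref{SUBSEC:deep}. It becomes true if the same cutoff is used at
every depth; see Remark~\ref{REM:fix}.
\end{remark}

\begin{remark}\label{REM:ren}
When $k=2$, the nonlinearity is in effect not renormalized, since
$\dx\W_{a,N}(u^2)=\dx(\Pj_Nu)^2$ and, by the mean-zero condition,
$R_{a,N}(u)=\frac13\int_\T(\Pj_Nu)^3dx$. When $a=\wt a_0$, we have
$\sum a(n)^2=\pi/6$, so $\Pj_NX_a\to X_a$ in $L^q(\Omega\times\T)$ for all
finite $q$. In that case $\W_a(u^j)$ is almost surely the ordinary function
$H_j(u;\pi/6)$.
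\end{remark}

\subsection{Dynamical problem}

With $a=(2\pi\ld)^{-1/2}$, the renormalized form of \eqref{gen} is
\begin{equation}\label{Wgen}
\dt u=\dx\big(\ld(D)u+\W_a(u^k)\big).
\end{equation}
A \emph{global solution} is a path $u\in\bigcap_{s<0}C(\R;H^s(\T))$ such that
the limit $\W_a(u(t)^k)$ exists for almost every $t$ and lies in
$L^2_{\rm loc}(\R;H^{-1}(\T))$, and \eqref{Wgen} holds in the sense of
distributions. A \emph{Gibbsian solution} is a random path $u$ which is
almost surely a global solution and satisfies
$\operatorname{Law}(u(t))=\rho_a$ for every $t\in\R$. The next theorem
contains \cite[Theorems 1.8 and 1.10]{LOZ}. As there, uniqueness is not
claimed.

\begin{theorem}\label{THM:3}
\textup{(i)} Let $\ld=K_\dl$ with $0<\dl\le\infty$, or $\ld=L_\dl$ with
$0\le\dl<\infty$. Then \eqref{Wgen} has a Gibbsian solution. Moreover, there
is a Borel set $\Sigma$ with $\rho_a(\Sigma)=1$, each element of which is the
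initial value of a global solution.

\smallskip\noindent
\textup{(ii) (deep-water limit).} Every sequence $\dl_m\to\infty$ has a
subsequence with the following property. On one probability space, there are
Gibbsian solutions $u_m$ for $\ld=K_{\dl_m}$ and $u$ for $\ld=K_\infty$ such
that, almost surely, $u_m\to u$ in $C(\R;H^s(\T))$ for all $s<0$.

\smallskip\noindent
\textup{(iii) (shallow-water limit).} The same holds for every sequence
$\dl_m\to0$, with $L_{\dl_m}$ and $L_0$ in place of $K_{\dl_m}$ and
$K_\infty$.
\end{theorem}

The compactness method for such solutions is due to Albeverio and Cruzeiro
\cite{AC} and Da Prato and Debussche \cite{DPD}. It was brought to dispersive
equations by Burq, Thomann, and Tzvetkov \cite{BTT}; see also \cite{OT,ORT}.
Another route to existence, through the superposition principle, is given in
\cite{AFS}. For $k=2$, deeper methods produce a flow. Deng \cite{Deng} proved
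invariance of the Gibbs measure for BO, and Gassot and Laurens \cite{GL}
proved well-posedness and deep-water convergence of \eqref{ILW} in $H^s(\T)$,
$s>-\frac12$. We use no result from these papers.

\medskip

Three observations make the proof short.

\step{One compact parameter set.} Truncating $X_a$ amounts to replacing $a$
by $a\ind_{|n|\le N}$. Hence $N\to\infty$, $\dl\to\infty$, and $\dl\to0$ are
all limits in one compact set of sequences $a$, and it is enough to show that
the density is continuous in $a$. This replaces the separate treatment in
\cite{LOZ} of the two regimes and of uniformity in $\dl$. Young's inequality
for one Fourier coefficient is the only estimate on Wick powers that we need.

\step{One integrability argument.} We use Nelson's frequency splitting
\cite{Nel} in the form of a moment bound. The case $k=2$ then takes a few
extra lines, thanks to the inequality $|x|^3\le Bx^2+B^{-3}x^6$. In
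\cite{LOZ}, this case rests on the Bou\'e-Dupuis formula and on estimates
imported from \cite{OST}. The closest earlier argument is Tzvetkov's
\cite{Tz}. The idea of using the cutoff to bound the low-frequency mass by a
logarithm comes from there, where it is combined with a tail estimate for the
supremum of the field. Our inequality makes that estimate unnecessary.

\step{One compactness statement.} We apply the compactness method to scalar
Fourier coefficients, along an arbitrary convergent sequence of parameters.
The resulting proposition gives both existence and the two limits. The
space-time interpolation lemma and the diagonal argument in the
L\'evy-Prokhorov metric used in \cite{LOZ} are not needed.

\medskip\noindent
\textbf{Organization of the paper.}
Section \ref{SEC:2} introduces the parameter set and states the classical
facts that we quote. Section \ref{SEC:3} constructs the measures.
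Theorems \ref{THM:1} and \ref{THM:2} are proved in Section \ref{SEC:4}, and
Theorem \ref{THM:3} in Section \ref{SEC:5}.

\section{Preliminaries}\label{SEC:2}

\noindent\textbf{Notations.}
We use $\ft f(n)=\frac1{2\pi}\int_\T fe^{-inx}dx$ and
$\|f\|_{H^s}^2=\sum_n\jb n^{2s}|\ft f(n)|^2$. The norm of $L^q(\Omega)$ is
written $\|\cdot\|_q$, and $\|\cdot\|_\TV$ is the total variation norm of a
signed measure. Spaces of continuous functions on $\R$ carry the topology of
locally uniform convergence. Implicit constants may depend on $k$, $\chi$,
and the number $\Lambda$ below, but not on $a\in\A$.

\subsection{On the variance parameters}

Fix $\Lambda>0$, and let $\A$ be the set of even sequences on $\Z^*$ with
$0\le a(n)\le\Lambda|n|^{-1/2}$. Put
\[
a^N=a\ind_{|n|\le N},\qquad r=\frac{2(k+1)}k>2,
\qquad\theta=\frac12-\frac1r=\frac1{2(k+1)} .
\]
Summing $|n|^{-r/2}$ over $|n|>N$ gives
\begin{equation}\label{tail}
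\|a-a^N\|_{\ell^r}\les N^{-\theta},\qquad a\in\A .
\end{equation}
Thus $\A$ is a compact subset of $\ell^r$, and convergence in $\A$ is the
same as pointwise convergence.

\begin{lemma}\label{LEM:sym}
Given $\dl_0>0$, there is $\Lambda$ such that $\A$ contains $a_\dl$ for
$\dl_0\le\dl\le\infty$ and $\wt a_\dl$ for $0\le\dl\le\dl_0$. In $\A$, we have
$a_\dl\to a_\infty$ as $\dl\to\infty$ and $\wt a_\dl\to\wt a_0$ as $\dl\to0$.
\end{lemma}

\begin{proof}
The function $\phi(x)=\coth x-1/x$ increases on $(0,\infty)$, because
$\phi'(x)=x^{-2}-(\sinh x)^{-2}>0$. It satisfies $1-1/x<\phi(x)<1$, and
$\phi(x)/x\to\frac13$ as $x\to0$. Since $K_\dl(n)=|n|\phi(\dl|n|)$, we get
\begin{equation}\label{K}
K_\dl(n)\ge\phi(\dl)|n|,\qquad 0<|n|-K_\dl(n)<\dl^{-1}
\qquad(0<\dl<\infty),
\end{equation}
as well as $L_\dl(n)\to n^2$ as $\dl\to0$. Finally,
$L_\dl(n)\ge3\dl^{-1}\phi(\dl)|n|$, and $\dl^{-1}\phi(\dl)$ is bounded away
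from zero on $(0,\dl_0]$.
\end{proof}

\subsection{Tools from stochastic analysis}

For $\s\ge0$, the Hermite polynomials are given by
$e^{tx-\s t^2/2}=\sum_jH_j(x;\s)t^j/j!$. They are monic, $\dx H_j=jH_{j-1}$,
and $H_j(cx;c^2\s)=c^jH_j(x;\s)$. In particular, $H_2=x^2-\s$ and
$H_3=x^3-3\s x$. We quote four classical facts, all of which are also used in
\cite{LOZ}.

\step{Orthogonality} \cite[Lemma 1.1.1]{Nua}. For a centered Gaussian vector
$(Y,Y')$ in $\R^2$,
\begin{equation}\label{orth}
\E\big[H_j(Y;\E Y^2)H_j(Y';\E Y'^2)\big]=j!\,(\E[YY'])^j .
\end{equation}

\step{Wiener chaos estimate} \cite[Theorem I.22]{Sim}. If $Q$ is a real
polynomial of degree at most $j$ in a Gaussian vector, then
$\|Q\|_q\le q^{j/2}\|Q\|_2$ for $q\ge2$.

\step{Kakutani's theorem} \cite{Kak}. Let $\mu=\bigotimes\mu_n$ and
$\nu=\bigotimes\nu_n$ be product probability measures with $\mu_n$ equivalent
to $\nu_n$. Their Hellinger integral $h=\int\sqrt{d\mu\,d\nu}$ equals
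$\prod_n\int\sqrt{d\mu_nd\nu_n}$. They are equivalent if $h>0$ and mutually
singular if $h=0$. By Cauchy-Schwarz, $\|\mu-\nu\|_\TV^2\le8(1-h)$.

\step{Prokhorov and Skorokhod theorems} \cite[Theorems 5.1 and 6.7]{Bil}.
A tight sequence of laws on a Polish space has a subsequence which is
realized by almost surely convergent random variables on one probability
space.

\section{Construction of the Gibbs measures}\label{SEC:3}

Square brackets denote evaluation at $X_a$:
\[
w_j[a]=\W_a(X_a^j),\qquad M[a]=M_a(X_a),\qquad R[a]=R_a(X_a),
\qquad G[a]=G_a(X_a).
\]
The truncated objects need no separate treatment. Indeed,
$\Pj_NX_a=X_{a^N}$, and so
\begin{equation}\label{trunc}
\W_{a,N}(X_a^j)=w_j[a^N],\qquad G_{a,N}(X_a)=G[a^N],\qquad Z_{a,N}=Z_{a^N}.
\end{equation}

\subsection{Wick powers}

\begin{lemma}\label{LEM:W}
Let $2\le j\le k+1$ and $a,b\in\A$. Then $w_j[a^N]$ converges almost surely in
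$H^{-1}(\T)$ as $N\to\infty$, and
\begin{equation}\label{Lip}
\sup_{n\in\Z}\big\|\ft{w_j[a]}(n)-\ft{w_j[b]}(n)\big\|_q
\les q^{j/2}\|a-b\|_{\ell^r},\qquad q\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
First let $a$ and $b$ have finite support. Since
$\E[X_a(x)X_b(y)]=\sum_na(n)b(n)e^{in(x-y)}$, expanding the square and using
\eqref{orth} gives
\[
\E\big|\ft{w_j[a]}(n)-\ft{w_j[b]}(n)\big|^2
=j!\sum_{n_1+\dots+n_j=n}\Big(\prod_{i=1}^ja(n_i)-\prod_{i=1}^jb(n_i)\Big)^2 .
\]
Telescope the difference of the products. The sum is then at most a constant
times the $j$-fold convolution $((a-b)^2*f*\dots*f)(n)$, where
$f(n)=|n|^{-1}\ind_{n\ne0}$. As $\frac j{j-1}\ge\frac r2>1$, Young's
inequality bounds this by
\[
\|(a-b)^2\|_{\ell^{j/(j-1)}}\|f\|_{\ell^{j/(j-1)}}^{j-1}
\les\|a-b\|_{\ell^r}^2 .
\]
The Wiener chaos estimate, applied to the real and imaginary parts, gives
\eqref{Lip}.

For general $a$, this case, \eqref{tail}, and Minkowski's inequality show
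that $w_j[a^N]$ converges in $L^q(\Omega;H^{-1})$ at the rate $N^{-\theta}$.
When $q\theta>1$, the $q$th moments of the errors are summable in $N$, so the
convergence is also almost sure. Finally, \eqref{Lip} for $(a^N,b^N)$ passes
to the limit.
\end{proof}

\subsection{Integrability and continuity of the density}

The following bound is the main estimate of the paper.

\begin{proposition}\label{PROP:int}
For every finite $p\ge1$, we have $\sup_{a\in\A}\|G[a]\|_p<\infty$.
\end{proposition}

\begin{proof}
Let $Y=\ind_{\{\chi(M[a])>0\}}\max(-R[a],0)$, so that $G[a]\le e^Y$. We claim
that
\begin{equation}\label{mom}
\|Y\|_q\les q^{4/5}\qquad\text{for all integers }q\ge2 .
\end{equation}
This suffices, since it gives
$\E e^{pY}\le1+\sum_{q\ge1}(Cpq^{4/5})^q/q!<\infty$.

Given $q$, take $N=q^{(k+1)^2}$, so that $q^{(k+1)/2}N^{-\theta}=1$. By
\eqref{tail} and \eqref{Lip} at $n=0$,
\begin{equation}\label{high}
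\|R[a]-R[a^N]\|_q+\|M[a]-M[a^N]\|_q\les1,
\qquad\text{while}\qquad\s:=\s_{a,N}\les\log q .
\end{equation}

\step{Case 1: $k$ odd.} The polynomial $H_{k+1}(\,\cdot\,;1)$ is bounded
below, so $H_{k+1}(x;\s)\ge-C\s^{(k+1)/2}$. Hence
$Y\le|R[a]-R[a^N]|+C\s^{(k+1)/2}$, and \eqref{mom} follows from \eqref{high}.

\step{Case 2: $k=2$.} Write $X=X_{a^N}$. Then $R[a^N]=\frac13\int_\T X^3dx$.
On the event $\{\chi(M[a])>0\}$,
\[
\int_\T X^2dx=2\pi\s+M[a^N]\le2\pi\s+2\kappa+|M[a]-M[a^N]| .
\]
For $B>0$, we have $|x|^3\le Bx^2+B^{-3}x^6$, as one sees by comparing $|x|$
with $B$. Therefore
\[
Y\le|R[a]-R[a^N]|+B\big(2\pi\s+2\kappa+|M[a]-M[a^N]|\big)
+B^{-3}\int_\T X^6dx .
\]
Each $X(x)$ is Gaussian with variance $\s$, so $\|X(x)^6\|_q\le(6q\s)^3$.
Taking $B=q^{3/4}$ and using \eqref{high}, we obtain
\[
\|Y\|_q\les1+B\log q+B^{-3}(q\log q)^3\les q^{3/4}(\log q)^3 .
\]
This proves \eqref{mom}.
\end{proof}

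\begin{proposition}\label{PROP:cont}
For every finite $p\ge1$, the map $a\mapsto G[a]$ is continuous from $\A$ to
$L^p(\Omega)$. Moreover, $\inf_{a\in\A}Z_a>0$.
\end{proposition}

\begin{proof}
If $a_m\to a$, then $M[a_m]\to M[a]$ and $R[a_m]\to R[a]$ in probability by
\eqref{Lip}. Hence $G[a_m]\to G[a]$ in probability. The sequence is bounded
in $L^{2p}$, so it converges in $L^p$.

By compactness, it remains to show that each $Z_a=\E G[a]$ is positive. This
is clear if $k$ is odd or $a=0$. Otherwise it is the case
$(y,\eps)=(0,\kappa)$ of
\begin{equation}\label{supp}
\PP\big(|M[a]-y|<\eps\big)>0\qquad\text{for }a\ne0,\ y\ge0,\ \eps>0 .
\end{equation}
To prove \eqref{supp}, take $N$ so large that $a^N\ne0$ and
$\|M[a]-M[a^N]\|_2<\eps/2$. The variable
$M[a^N]=4\pi\sum_{n=1}^Na(n)^2(|g_n|^2-1)$ is a continuous function of
$(g_1,\dots,g_N)$ which attains the value $y$. So the independent events
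$\{|M[a^N]-y|<\eps/2\}$ and $\{|M[a]-M[a^N]|<\eps/2\}$ both have positive
probability.
\end{proof}

Thus $\rho_{a,N}$ and $\rho_a$ are probability measures. Since $R_a$ is
finite, $\rho_a$ is equivalent to $\chi(M_a)\mu_a$. Let $F_{a,N}(u;n)$ denote
the $n$th Fourier coefficient of $\W_{a,N}(u^k)$.

\begin{corollary}\label{COR}
\textup{(i)} For finite $p\ge1$, we have
$\|G_{a,N}-G_a\|_{L^p(\mu_a)}+\|\rho_{a,N}-\rho_a\|_\TV\to0$ as $N\to\infty$,
uniformly in $a\in\A$.

\smallskip\noindent
\textup{(ii)} If $a_m\to a$ in $\A$, then $\rho_{a_m}\to\rho_a$ weakly on
$H^s(\T)$ for every $s<0$.

\smallskip\noindent
\textup{(iii)} For finite $q\ge1$ and $n\ne0$, we have
$\|\ft u(n)\|_{L^q(\rho_a)}\les_q|n|^{-1/2}$. For $n\in\Z$ and $N\in\N$,
\[
\|F_a(u;n)\|_{L^2(\rho_a)}\les1,
\qquad
\|F_a(u;n)-F_{a,N}(u;n)\|_{L^2(\rho_a)}\les N^{-\theta}.
\]
\end{corollary}

\begin{proof}
(i) The maps $a\mapsto G[a]$ and $a\mapsto G[a]/Z_a$ into $L^p(\Omega)$ are
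uniformly continuous on the compact set $\A$. Apply \eqref{tail} and
\eqref{trunc}.

(ii) By dominated convergence,
$\E\|X_{a_m}-X_a\|_{H^s}^2=\sum_n\jb n^{2s}(a_m(n)-a(n))^2\to0$. So for a
bounded continuous function $\Psi$ on $H^s$, the quantity
$\int\Psi\,d\rho_a=Z_a^{-1}\E[\Psi(X_a)G[a]]$ is continuous in $a$.

(iii) Cauchy-Schwarz gives
$\|\Psi\|_{L^q(\rho_a)}\les\|\Psi(X_a)\|_{2q}$ for measurable $\Psi$. Now use
$\ft X_a(n)=a(n)g_n$, and \eqref{Lip} with $b=0$ and with $b=a^N$.
\end{proof}

\section{Gibbs measures in the deep-water and shallow-water regimes}
\label{SEC:4}

Part (i) of Theorems \ref{THM:1} and \ref{THM:2} follows from
Lemma \ref{LEM:sym}, Corollary \ref{COR}\,(i), and the comments preceding that
corollary. It remains to prove Part (ii) of each.

\subsection{Equivalence and singularity of the base Gaussian measures}

If $a$ and $b$ are positive, then $\mu_a$ and $\mu_b$ are products over
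$n\in\N$ of complex Gaussian laws with variances $a(n)^2$ and $b(n)^2$. The
Hellinger integral of the $n$th factors is
\[
\frac{2a(n)b(n)}{a(n)^2+b(n)^2}=1-d_n,
\qquad\text{where}\quad d_n=\frac{(1-t_n)^2}{1+t_n^2},
\quad t_n=\frac{b(n)}{a(n)} .
\]
Let $0<\dl<\infty$. For $(a,b)=(a_\dl,a_\infty)$, we have
$t_n^2=K_\dl(n)/n$, and \eqref{K} gives $d_n\le(1-t_n^2)^2\le(\dl n)^{-2}$.
For $(a,b)=(\wt a_\dl,\wt a_0)$, we have $t_n^2\le3/(\dl n)$, so $d_n\to1$.
Since $1-\prod(1-d_n)\le\sum d_n$, Kakutani's theorem yields
\begin{equation}\label{Gauss}
\mu_\dl\text{ is equivalent to }\mu_\infty,
\qquad\|\mu_\dl-\mu_\infty\|_\TV\les\dl^{-1},
\qquad\wt\mu_\dl\perp\wt\mu_0 .
\end{equation}

\subsection{The deep-water limit}\label{SUBSEC:deep}

\begin{proof}[Proof of Theorem \ref{THM:1}\,\textup{(ii)}]
Fix $N$. The functions $G_{\dl,N}$, $1\le\dl\le\infty$, are bounded by a
constant $C_N$. Indeed, $H_{k+1}$ is bounded below if $k$ is odd, and the
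cutoff confines $\Pj_Nu$ to a bounded set if $k=2$. Also,
$G_{\dl,N}\to G_{\infty,N}$ pointwise as $\dl\to\infty$, because
$\s_{\dl,N}\to\s_{\infty,N}$. For $\dl\ge1$,
\begin{align*}
\|G_\dl\mu_\dl-G_\infty\mu_\infty\|_\TV
&\le2\sup_{1\le\dl'\le\infty}\|G_{\dl'}-G_{\dl',N}\|_{L^1(\mu_{\dl'})}\\
&\quad+C_N\|\mu_\dl-\mu_\infty\|_\TV
+\|G_{\dl,N}-G_{\infty,N}\|_{L^1(\mu_\infty)} .
\end{align*}
The last two terms vanish as $\dl\to\infty$, by \eqref{Gauss} and bounded
convergence. The first then vanishes as $N\to\infty$. Dividing by the total
masses, we get $\|\rho_\dl-\rho_\infty\|_\TV\to0$.

Next, for $0<\dl<\infty$, we have
\[
M_{\dl,N}=M_{\infty,N}-c_{\dl,N},
\qquad
c_{\dl,N}=\sum_{0<|n|\le N}\Big(\frac1{K_\dl(n)}-\frac1{|n|}\Big).
\]
By \eqref{K}, the summands are positive and at most $(\dl\phi(\dl)n^2)^{-1}$.
Hence $c_{\dl,N}\to c_\dl\in(0,\infty)$, and $M_\dl=M_\infty-c_\dl$ almost
everywhere. By \eqref{Gauss}, $\rho_\dl$ is equivalent to
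$\chi(M_\infty-c_\dl)\mu_\infty$.
\end{proof}

We now justify Remark \ref{REM:false}. Let $k=2$ and
$y_0=\sup\{y:\chi(y)>0\}\in(0,\infty)$. The set
$U=\{y>y_0:\chi(y-c_\dl)>0\}$ is open and nonempty, so
$\mu_\infty(M_\infty\in U)>0$ by \eqref{supp}. It follows that
$\rho_\dl(M_\infty\in U)>0$, whereas $\rho_{\rm BO}(M_\infty\in U)=0$.

\begin{remark}\label{REM:fix}
Suppose that we use the cutoff $\chi(M_{\infty,N})=\chi(M_{\dl,N}+c_{\dl,N})$
at every depth. The shift $c_{\dl,N}$ is bounded and continuous on the
compact set $[\dl_0,\infty]\times(\N\cup\{\infty\})$, which can replace $\A$
in all our arguments. In Proposition \ref{PROP:int} only the value of
$\kappa$ changes, and the partition functions are positive by \eqref{supp}
for $a_\infty^N$ and \eqref{Gauss}. The deep-water construction and
convergence statements therefore persist, and now each $\rho_\dl$ is
equivalent to $\chi(M_\infty)\mu_\infty$, hence to $\rho_{\rm BO}$.
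\end{remark}

\subsection{The shallow-water limit}

\begin{proof}[Proof of Theorem \ref{THM:2}\,\textup{(ii)}]
Weak convergence follows from Lemma \ref{LEM:sym} and
Corollary \ref{COR}\,(ii). Singularity follows from \eqref{Gauss}, since
$\wt\rho_\dl$ and $\wt\rho_0$ are absolutely continuous with respect to
$\wt\mu_\dl$ and $\wt\mu_0$, respectively.
\end{proof}

\section{Dynamical problem}\label{SEC:5}

We identify a real mean-zero distribution $u$ with
$(\ft u(n))_{n\in\N}\in\CC^\N$. The formulas \eqref{Wick} define Borel maps
on all of $\CC^\N$. Paths are viewed as points of the Polish space
$\X=C(\R;\CC)^\N$. When $a(n)>0$, put $\ld_a(n)=(2\pi a(n)^2)^{-1}$ and, for
$N\in\N\cup\{\infty\}$,
\[
D_{a,N}(u;t,n)=\ft u(t,n)-\ft u(0,n)
-in\int_0^t\big(\ld_a(n)\ft u(\tau,n)+F_{a,N}(u(\tau);n)\big)\,d\tau .
\]

\begin{definition}
Let $a\in\A$. An \emph{$a$-equilibrium} is an $\X$-valued random variable $u$
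such that, for each $t\in\R$, the law of $u(t)$ is $\rho_a$, and
$D_a(u;t,n)=0$ almost surely whenever $a(n)>0$.
\end{definition}

This is a property of the law of $u$. By Corollary \ref{COR}\,(iii) and
Fubini's theorem, the first condition makes the integrand in $D_a$ locally
square integrable, almost surely. So $D_a$ is continuous in $t$, and the null
set in the second condition can be taken independent of $t$. If $a(n)=0$,
then $\ft u(\cdot,n)\equiv0$ almost surely.

\subsection{Truncated dynamics and a uniform bound}

\begin{lemma}\label{LEM:ODE}
If $a\in\A$ is positive and $N\in\N$, then an $a^N$-equilibrium exists.
\end{lemma}

\begin{proof}
Let $\s=\s_{a,N}$. On the space of real mean-zero trigonometric polynomials
of degree at most $N$, with the $L^2$ inner product, consider
\[
\dt u=\dx\big(\ld_a(D)u+\Pj_NH_k(u;\s)\big)=\dx\nabla E(u),
\]
where $E(u)=\int_\T\big(\frac12u\,\ld_a(D)u+\frac1{k+1}H_{k+1}(u;\s)\big)dx$.
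As $\dx$ is skew-adjoint, the vector field is divergence free and conserves
$E$. It also conserves $\int_\T u^2dx$, because $\dx\ld_a(D)$ is skew-adjoint
and $\int_\T H_k(u;\s)\dx u\,dx=0$. The flow is therefore global. By
Liouville's theorem it preserves $\chi(\int_\T u^2dx-2\pi\s)e^{-E(u)}du$,
which is a constant multiple of $\rho_{a^N}$. Start the flow from this law.
\end{proof}

\begin{lemma}\label{LEM:sup}
Let $u$ be an $a$-equilibrium. For $T>0$ and $n,p\in\N$,
\begin{equation}\label{sup}
\Big\|\sup_{|t|\le T}|\ft u(t,n)|^2\Big\|_p\les_{T,p}n^{-1+\frac3{2p}} .
\end{equation}
In particular, almost surely, $u\in C(\R;H^s(\T))$ for all $s<0$.
\end{lemma}

\begin{proof}
We may assume that $a(n)>0$. The linear term only rotates $\ft u(t,n)$, so
\[
\big|\dt|\ft u(t,n)|^{2p}\big|\le2pn\,|\ft u(t,n)|^{2p-1}|F_a(u(t);n)|
\]
for almost every $t$. Integrate in time, and use Cauchy-Schwarz and
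Corollary \ref{COR}\,(iii):
\[
\E\sup_{|t|\le T}|\ft u(t,n)|^{2p}
\les_p n^{-p}+Tn\cdot n^{-\frac{2p-1}2}\les_Tn^{\frac32-p}.
\]
This is \eqref{sup}. Given $s<0$, take $p>1/|s|$. Then
$\sum_nn^{2s}\sup_{|t|\le T}|\ft u(t,n)|^2$ has finite expectation, which
gives the last claim.
\end{proof}

\subsection{Compactness of the equilibria}

\begin{proposition}\label{PROP:cpt}
Let $a_m\to a$ in $\A$, with $a$ positive, and let $u_m$ be an
$a_m$-equilibrium. Along a subsequence, the $u_m$ can be realized on one
probability space, together with an $a$-equilibrium $u$, so that almost
surely $u_m\to u$ in $C(\R;H^s(\T))$ for all $s<0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: convergence of each mode.}
Fix $n$. Since $a_m(n)\to a(n)>0$, the numbers $\ld_{a_m}(n)$ are bounded
over those $m$ for which $a_m(n)>0$. The equation and
Corollary \ref{COR}\,(iii) give
\[
\sup_m\E\|\ft u_m(\cdot,n)\|_{H^1(-T,T)}^2<\infty
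\qquad\text{for every }T>0 .
\]
The embedding $H^1(-T,T)\subset C([-T,T])$ is compact, so the laws of
$\ft u_m(\cdot,n)$ are tight on $C(\R;\CC)$. Tightness of each coordinate
implies tightness on the countable product $\X$. By the theorems of Prokhorov
and Skorokhod, we may pass to a subsequence and assume that $u_m\to u$ in
$\X$ almost surely. By Corollary \ref{COR}\,(ii), $u(t)$ has law $\rho_a$ for
every $t$.

\smallskip\noindent
\textbf{Step 2: the limiting equation.}
Fix $t$ and $n$, and omit them from the notation. For large $m$ we have
$a_m(n)>0$ and $D_{a_m}(u_m)=0$. Corollary \ref{COR}\,(iii) then gives, for
$N\in\N$,
\[
\E|D_{a_m,N}(u_m)|+\E|D_{a,N}(u)-D_a(u)|\les n|t|N^{-\theta}.
\]
Now $F_{a,N}$ is a polynomial in $\s_{a,N}$ and finitely many Fourier
coefficients. Hence $D_{a_m,N}(u_m)\to D_{a,N}(u)$ almost surely, and Fatou's
lemma yields $\E|D_a(u)|\les n|t|N^{-\theta}$. Letting $N\to\infty$ shows
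that $u$ is an $a$-equilibrium.

\smallskip\noindent
\textbf{Step 3: summing the modes.}
Let $\Delta_{m,n}=\sup_{|t|\le T}|\ft u_m(t,n)-\ft u(t,n)|^2$. For fixed $n$,
this tends to zero almost surely and is bounded in $L^2(\Omega)$ by
\eqref{sup}. So $\E\Delta_{m,n}\to0$. By \eqref{sup} with $p>1/|s|$ and
dominated convergence in $n$,
\[
\E\sup_{|t|\le T}\|u_m(t)-u(t)\|_{H^s}^2
\le2\sum_{n\in\N}n^{2s}\,\E\Delta_{m,n}\longrightarrow0
\]
for all $T>0$ and $s<0$. Choose $m_1<m_2<\cdots$ so that the left side is at
most $2^{-j}$ for $(m,T,s)=(m_j,j,-1/j)$. These bounds are summable, so
$u_{m_j}\to u$ almost surely in every $C([-T,T];H^s)$, $s<0$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:3}}

Let $a$ be $a_\dl$ or $\wt a_\dl$, so that $\ld_a=\ld$ grows at most
quadratically. Every $a$-equilibrium $u$ is a Gibbsian solution. Indeed, its
paths have the required continuity by Lemma \ref{LEM:sup}. By
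Lemma \ref{LEM:W}, Corollary \ref{COR}\,(iii), and Fubini's theorem, almost
surely the limit $\W_a(u(t)^k)$ exists for almost every $t$ and belongs to
$L^2_{\rm loc}(\R;H^{-1})$. The identities $D_a(u;t,n)=0$ are then
\eqref{Wgen}, written mode by mode.

(i) Lemma \ref{LEM:ODE} and Proposition \ref{PROP:cpt}, applied to the
truncations $a^N\to a$, give an $a$-equilibrium. Its law is a Borel
probability measure on the Polish space $\X$. By inner regularity, it is
carried by a $\sigma$-compact set of global solutions. Let $\Sigma$ be the
image of this set under $u\mapsto u(0)$. Then $\Sigma$ is $\sigma$-compact in
$\CC^\N$, hence Borel, and $\rho_a(\Sigma)=1$.

(ii), (iii) Apply Proposition \ref{PROP:cpt} to the equilibria from (i),
along $a_{\dl_m}\to a_\infty$ or $\wt a_{\dl_m}\to\wt a_0$. These sequences
converge in $\A$ by Lemma \ref{LEM:sym}. \qed

\end{document}
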